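# Optimal separators for minor-free graphs in deterministic linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds a balanced separator of size at most $4h\sqrt n$ in an $n$-vertex $K_h$-minor-free graph in time $h^{O(1)}n$. The optimal order $h\sqrt n$ was recently established as an existence theorem, with constant $14$. The best previous linear-time algorithm was randomized and gave size $O(h\log h\sqrt n)$. We also lower the existential constant to $3$ and extend the theorem to arbitrary excluded minors. For example, excluding $K_{s,t}$ gives separators of size $O(\sqrt{stn})$.

## 1. Introduction

Graphs are finite and simple, and $e(G)$ is the number of edges of $G$. A *balanced separator* of an $n$-vertex graph is a vertex set whose removal leaves no component with more than $2n/3$ vertices.

### Previous results

Alon, Seymour and Thomas [AST] conjectured that $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$, and observed that this order would be optimal. Le [Le] obtained $O(h\sqrt{\log h}\sqrt n)$ in randomized polynomial time. The conjecture was then proved independently by Lin [Lin] and by Conroy, Le and Spalding-Jamieson [CLS]. A separate line of work gives linear-time algorithms with larger separators.

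| Source | Size | Time |
|---|---|---|
| [AST] | $h^{3/2}\sqrt n$ | polynomial |
| Plotkin, Rao, Smith [PRS] | $O(h\sqrt{n\log n})$ | polynomial |
| Bonnet et al. [BKLLM] | $O(h^{13}\sqrt n)$ | $O(h^{13}n)$ |
| [Le] | $O(h\sqrt{\log h}\sqrt n)$ | randomized polynomial |
| Le, Spalding-Jamieson [LS] | $O(h\log h\sqrt n)$ | expected $O(h^7(n+e(G)))$ |
| [CLS] | $16h\sqrt n$, with balance $3/4$ | existence theorem |
| [Lin] | $14h\sqrt n$ | existence theorem |

Finding a separator of size $O(h\sqrt n)$ in linear time is posed as a major open question in [Le, §1.1].

### New results

**Theorem 1.** Let $h\ge3$ and let $G$ be an $n$-vertex $K_h$-minor-free graph. One can deterministically find a balanced separator of $G$

- (a) of size at most $4h\sqrt n$ in time $h^{O(1)}n$;
- (b) of size at most $3h\sqrt n$ in time $2^{O(h)}n$.

Part (a) answers that question. Both parts also improve the best known existence bound. We do not claim that the constants are sharp, and we have not optimized the polynomial in $h$.

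For a graph $H$ with $h$ vertices and $m\ge1$ edges, define
$$\Lambda(H)=h+\sum_{xy\in E(H)}\left\lceil\log_2\Big(2+\frac{m}{\deg x\,\deg y}\Big)\right\rceil .$$

**Theorem 2.** Every $n$-vertex $H$-minor-free graph has a balanced separator of size $O(\sqrt{\Lambda(H)\,n})$, which can be found deterministically in time $h^{O(1)}n$. Moreover, $\Lambda(H)=O(h+m\log(h^2/m))$.

This is $o(h\sqrt n)$ whenever $m=o(h^2)$. For comparison, the flow method gives $O(\log h\sqrt{(h+m)e(G)})$, even for excluded induced minors (see [LS]). For $K_{s,t}$ with $s\le t$, Illingworth, Scott and Wood [ISW] obtained $O(s\sqrt{stn})$.

Let $\sigma(H)$ be the least $c$ such that every $H$-minor-free graph $G$ has a balanced separator of size at most $c\sqrt{|V(G)|}$.

**Corollary 3.** We have $\sigma(K_{s,t})=\Theta(\sqrt{st})$. If $H$ is a uniformly random graph with $h$ labelled vertices and $m\ge2h$ edges, then $\sigma(H)=\Theta(\sqrt{m\log(h^2/m)})$ with probability tending to $1$ as $h\to\infty$.

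### Method

We use the framework of [AST, PRS, Le], which grows a minor model while shrinking a large component. Lin and Conroy–Le–Spalding-Jamieson build each new branch set from a short walk that hits $k$ large sets in an expander. Krivelevich and Nenadov [KN] used a related hitting lemma earlier. There are two obstacles to doing this in linear time.

First, the hitting argument of [Lin, CLS] assumes expansion and uses optimal transport. We recast it as an inequality for the table of a Held–Karp dynamic program [HK]. Expansion is then needed only for the level sets of this table, which we can test. To keep the table small, we merge the $k$ targets into $O(\log h)$ groups, in the spirit of color-coding [AYZ], and offer a prize for each target reached.

Second, the number of rounds of the framework can grow with $n$. We precompute a set $S$ of $h^{O(1)}\sqrt n$ vertices, and pad branch sets so that they absorb a $1/h^{O(1)}$ fraction of $S$ at little cost. This leaves only $h^{O(1)}$ rounds.

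The upper bounds use one external fact, and only for the running time.

**Fact** ([Ko, Th] for the first assertion, [BKLLM] for the second). There is $\kappa=h^{O(1)}$, with $\kappa\ge2$, such that every $K_h$-minor-free graph on $\nu$ vertices has at most $\kappa\nu$ edges, and a balanced separator of size at most $\kappa\sqrt\nu$ can be found in it deterministically in time $O(\kappa\nu)$.

We work in the unit-cost RAM model. Below, $\ell^2$ and the ratios $s_x/\ell$ will be rational, so all comparisons can be made exactly.

## 2. Two estimates

In Sections 2 and 3, $F$ is a connected graph on $N$ vertices, $\ell\ge3$ and $\eta>0$. For $Z\subseteq V(F)$, let $\partial Z$ be the set of vertices **of $Z$** that have a neighbor outside $Z$. Call $Z$ a *sparse cut* if
$$\eta N\le|Z|\le N/2\qquad\text{and}\qquad|\partial Z|\le|Z|/\ell .$$

A function $f:V(F)\to\mathbb Z$ is *Lipschitz* if it changes by at most $1$ along each edge. Such a function *passes* if every set $Z=\{f\le j\}$ or $Z=\{f\ge j\}$ with $j\in\mathbb Z$ and $\eta N\le|Z|\le N/2$ satisfies $|\{f=j\}|>|Z|/\ell$. This can be tested in time $O(N)$. Since $\partial Z\subseteq\{f=j\}$, a failure gives a sparse cut.

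Let $\operatorname{med}f$ be the least integer $M$ with $|\{f\le M\}|\ge N/2$. Call $v$ an *outlier* of $f$ if $\{f\le f(v)\}$ or $\{f\ge f(v)\}$ has fewer than $\eta N$ vertices. There are at most $2\eta N$ outliers.

The next lemma is a truncated form of the standard concentration bound for expanders.

**Lemma 4.** Suppose $f$ passes, and let $M=\operatorname{med}f$. For each integer $i\ge1$, each of the sets $\{f\le M-i\}$ and $\{f\ge M+i\}$ has either fewer than $\eta N$ vertices or at most $\frac N2(1-1/\ell)^{i-1}$ vertices. Consequently, summing over non-outliers,
$$\sum_v(f(v)-M)^2\le2\ell^2N,\qquad \sum_v\max\{0,f(v)-M\}\le\ell N/2 .$$

*Proof.* For $i=1$ both sets have at most $N/2$ vertices. While such a set has at least $\eta N$ vertices, increasing $i$ by one removes more than a $1/\ell$ fraction of it. This proves the first claim.

A level set with fewer than $\eta N$ vertices consists of outliers. So the first sum is at most $N\sum_{i\ge1}(2i-1)(1-1/\ell)^{i-1}=N(2\ell^2-\ell)$. The second is at most $\frac N2\sum_{i\ge1}(1-1/\ell)^{i-1}=\ell N/2$. ∎

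The *table* of functions $\phi_1,\dots,\phi_q:V(F)\to\mathbb Z$ is the family $(c_J)_{J\subseteq[q]}$ defined by $c_\varnothing=0$ and
$$c_J(v)=\min_{a\in J,\ u\in V(F)}\big(c_{J\setminus\{a\}}(u)+\phi_a(u)+\operatorname{dist}_F(u,v)\big).$$
Thus $c_J(v)$ is the minimum of
$$\text{length of the walk}+\sum_{a\in J}\phi_a(u_a)$$
over all walks that end at $v$ and all choices of vertices $u_a$ ($a\in J$) on the walk. Each $c_J$ is Lipschitz, and
$$c_{J\cup\{a\}}\le c_J+\phi_a\qquad(a\notin J).\tag{1}$$

Each $c_J$ is obtained from earlier entries by one breadth-first search with integer starting times. Starting times more than $N$ above the minimum can be ignored. So the table, with pointers for recovering optimal walks, takes time $O(2^q(qN+e(F)))$.

For a nonempty $\Omega\subseteq V(F)$, write $\mathsf E$ for the average over $\Omega$, and put $\langle f,g\rangle=\mathsf E(fg)$ and $\|f\|^2=\mathsf Ef^2$. The next lemma is a dual form of the averaging argument in [Lin, CLS].

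**Lemma 5.** Suppose every $c_J$ has variance at most $\varsigma^2$ on $\Omega$. Let $\mu_1,\dots,\mu_q:\Omega\to[0,\infty)$ satisfy $\mathsf E\mu_a=1$. Then
$$\mathsf E\,c_{[q]}\le\sum_a\langle\phi_a,\mu_a\rangle+\pi\varsigma\Big(\sum_a\|\mu_a\|^2\Big)^{1/2}.$$

*Proof.* Let $J$ contain each index independently with probability $p$, and put $\Phi(p)=\mathbb E_J\,\mathsf Ec_J$. For $0<p<1$ let
$$\xi_a=\frac{\mathbf 1_{a\in J}-p}{p(1-p)},\qquad \Delta_a=\mathbb E_J\big[c_{J\cup\{a\}}-c_{J\setminus\{a\}}\big]=\mathbb E_J[\xi_ac_J],\qquad \psi_J=\sum_a\xi_a(1-\mu_a).$$
Differentiating the polynomial $\Phi$ (the Margulis–Russo formula) gives
$$\Phi'(p)=\sum_a\langle\Delta_a,1\rangle=\sum_a\langle\Delta_a,\mu_a\rangle+\mathbb E_J\langle c_J,\psi_J\rangle .$$
By (1), $\Delta_a\le\phi_a$. Since $\mathsf E\psi_J=0$, Cauchy–Schwarz gives $\langle c_J,\psi_J\rangle\le\varsigma\|\psi_J\|$. The $\xi_a$ are independent, with mean $0$ and variance $1/(p(1-p))$. Hence
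$$\mathbb E_J\|\psi_J\|^2=\frac{\sum_a\|1-\mu_a\|^2}{p(1-p)}\le\frac{\sum_a\|\mu_a\|^2}{p(1-p)}.$$
Now integrate over $p$, using $\Phi(0)=0$, $\Phi(1)=\mathsf Ec_{[q]}$ and $\int_0^1(p(1-p))^{-1/2}\,dp=\pi$. ∎

## 3. Connecting $k$ sets in linear time

Let $U_1,\dots,U_k$ be nonempty subsets of $V(F)$, where $k\ge1$. Let $d_i$ be the distance from $U_i$, and let $s_1,\dots,s_k>0$. Let $P\ge\max\{20,k,N/\ell^2\}$ be an integer.

**Lemma 6.** Put
$$\tau=4\lceil\log_2P\rceil+20,\qquad\eta=\frac1{20P\,4^\tau},\qquad\Gamma=\ell\sum_{i=1}^k\Big(3.8+\ln\Big(1+\frac{6N}{k\ell s_i}\Big)\Big).$$
In deterministic time $P^{O(1)}(N+e(F))$ one can find one of the following:

- (a) a sparse cut;
- (b) an index $i$ and an integer $r\ge0$ such that $Z=\{d_i\le r\}$ satisfies $|Z|\le N/2$ and $|\{d_i=r\}|\le s_i+|Z|/\ell$;
- (c) a connected set $T$ that meets every $U_i$, with $|\partial T|\le\Gamma$ and $|T|\le\Gamma+N/P$.

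*Proof.* We test the function $d_0$ and every table entry computed below, and return (a) if one fails. So assume that they all pass.

**Step 1: growth of balls.** Compute $d_1,\dots,d_k$ and return (b) if possible. Otherwise fix $i$ and let $z_r=|\{d_i\le r\}|$, with $z_{-1}=0$. Whenever $r\ge0$ and $z_r\le N/2$, we have $z_r-z_{r-1}>s_i+z_r/\ell$. Equivalently,
$$(1-1/\ell)(z_r+\ell s_i)>z_{r-1}+\ell s_i .$$
By induction, for every integer $r\ge0$,
$$z:=|\{d_i<r\}|\le N/2\quad\Longrightarrow\quad r\le\ell\ln\Big(1+\frac z{\ell s_i}\Big).\tag{2}$$
For $1\le j\le k$, let $r_i(j)$ be the least $r$ with $|\{d_i\le r\}|\ge\min\{6N/j,N/2\}$. By (2),
$$r_i(j)\le\ell\ln\Big(1+\frac{6N}{j\ell s_i}\Big)\le\ell\ln\Big(1+\frac{6N}{k\ell s_i}\Big)+\ell\ln\frac kj.\tag{3}$$

**Step 2: a root.** If $k<\tau$, put $T_0=\varnothing$ and $d_0=0$, and go to Step 3.

Otherwise take any vertex $v_0$, and let $\rho$ be the least radius of a ball around $v_0$ with at least $N/P$ vertices. If $\rho<\lceil\ell\rceil$, put $T_0=\{v_0\}$. If not, one of the layers at distances $\rho-\lceil\ell\rceil,\dots,\rho-1$ from $v_0$ has at most $N/(P\ell)\le\ell$ vertices. Let $T_0$ be the ball whose last layer is that one.

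In both cases $T_0$ is connected, $|\partial T_0|\le\ell$ and $|T_0|\le\max\{1,N/P\}$. Let $d_0$ be the distance from $T_0$. At least $N/P\ge\eta N$ vertices have $d_0\le\lceil\ell\rceil$, so Lemma 4 gives
$$\operatorname{med}d_0\le\lceil\ell\rceil+1+\ell\ln P.\tag{4}$$

**Step 3: set-up for a batch.** Starting from $T=T_0$, we *serve* the indices in batches. Serving $i$ means enlarging $T$ so that it meets $U_i$. Let $j$ be the number of unserved indices at the start of a batch.

Each batch computes one table, with $q<2\tau$. For its analysis, let $\Omega$ consist of the vertices that are not outliers of $d_0$ or of any entry of this table. There are at most $4^\tau$ such functions, so
$$|V(F)\setminus\Omega|\le\frac N{10P}\le\min\Big\{\frac N{200},\frac N{10j}\Big\}.\tag{5}$$
By Lemma 4, each of these functions $f$ satisfies
$$\|f-\operatorname{med}f\|\le1.42\,\ell .\tag{6}$$
So Lemma 5 applies with $\pi\varsigma\le4.47\,\ell$. Note that $4.47<2\sqrt5$. By (4) and (6),
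$$\mathsf Ed_0<\ell(\ln P+4)\le0.2\,\ell\tau.\tag{7}$$

If $j\ge12$, then by (5) we can choose, for each unserved $i$, a set $W_i\subseteq\Omega\cap\{d_i\le r_i(j)\}$ of exactly $\lceil5.9N/j\rceil$ vertices. Let $\alpha=|W_i|/|\Omega|$, so $\alpha\ge5.9/j$.

**Step 4: a batch with $j\ge\tau$.** Put $g=\lfloor j/\tau\rfloor$ and $q=\lfloor j/g\rfloor$. Then $\tau\le q<2\tau$ and $qg>j-g\ge0.95j$. In particular $qg\alpha\ge5$.

Choose any disjoint groups $I_1,\dots,I_q$ of $g$ unserved indices each. Give index $i$ the prize $\lambda_i=r_i(j)+\lceil2.2\ell\rceil$, and compute the table of
$$\phi_a=\sum_{i\in I_a}\min\{0,\,d_i-\lambda_i\}\qquad(a\in[q]).$$

Let $n_a=\sum_{i\in I_a}\mathbf 1_{W_i}$, $\mu_a=n_a/(g\alpha)$ and $Y=g\alpha\sum_a\|\mu_a\|^2$. Since $n_a$ takes nonnegative integer values, $\|n_a\|^2\ge\mathsf En_a=g\alpha$. Hence $Y\ge q$, and
$$\sum_a\|\mu_a\|^2=\frac Y{g\alpha}\le\frac{Y^2}{qg\alpha}\le\frac{Y^2}5 .$$
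Also $\phi_a\le-2.2\,\ell\,n_a$, so $\sum_a\langle\phi_a,\mu_a\rangle\le-2.2\,\ell Y$. Lemma 5 gives
$$\mathsf Ec_{[q]}\le-2.2\,\ell Y+2\ell Y\le-0.2\,\ell\tau .$$

By (7), a vertex $v$ minimizing $c_{[q]}+d_0$ has $c_{[q]}(v)+d_0(v)<0$. Recover an optimal walk for $c_{[q]}(v)$ and its vertices $u_1,\dots,u_q$. Add to $T$ this walk and a shortest path from $v$ to $T_0$. For each $a$ and each $i\in I_a$ with $d_i(u_a)<\lambda_i$, serve $i$ by adding a shortest path from $u_a$ to $U_i$.

The set $T$ stays connected. The number of new vertices is at most the total length added, which is
$$c_{[q]}(v)+d_0(v)+\sum_{i\text{ served now}}\lambda_i<\sum_{i\text{ served now}}\lambda_i .$$
In particular, at least one index is served. Since $\ell\ge3$, we have $\lambda_i\le r_i(j)+2.6\,\ell$.

**Step 5: the last batch, with $1\le j<\tau$.** Relabel the unserved indices as $1,\dots,j$, and compute the table of $\phi_i=d_i$. We claim that
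$$\mathsf Ec_{[j]}\le\sum_{i\le j}\big(r_i(j)+2\ell\big).\tag{8}$$
If $j\ge12$, apply Lemma 5 with $\mu_i=\mathbf 1_{W_i}/\alpha$, noting that $\sum_i\|\mu_i\|^2=j/\alpha\le j^2/5$. If $j<12$, then $r_i(j)=\operatorname{med}d_i$. Since $c_{\{i\}}=d_i$, inequality (6) gives $\mathsf Ed_i\le r_i(j)+2\ell$, and (1) gives $c_{[j]}\le\sum_id_i$. This proves (8).

Take $v$ minimizing $c_{[j]}+d_0$. Add to $T$ an optimal walk for $c_{[j]}(v)$ and a shortest path from each $u_i$ to $U_i$. If $T_0\neq\varnothing$, also add a shortest path from $v$ to $T_0$. The total length added is at most $\mathsf Ec_{[j]}+\mathsf Ed_0$.

**Step 6: the total.** If $k<\tau$, then $|T|\le1+\sum_i(r_i(k)+2\ell)\le\Gamma$ by (8) and (3).

Suppose $k\ge\tau$. Let $j_i$ be the value of $j$ in the batch that serves $i$. The $p$-th index from the end of the order of service has $j_i\ge p$. Therefore $\sum_i\ln(k/j_i)\le\ln(k^k/k!)\le k-1$. By Steps 4 and 5, together with (7) and (3),
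$$|T\setminus T_0|\le\sum_i\big(r_i(j_i)+2.6\,\ell\big)+0.2\,\ell\tau\le\Gamma-\ell .$$
Since $\partial T\subseteq\partial T_0\cup(T\setminus T_0)$, both bounds in (c) follow.

There are at most $k\le P$ batches, and $4^\tau=O(P^8)$. This gives the running time. ∎

For Theorem 1(b) we use a single large table instead.

**Lemma 7.** Suppose all $s_i$ equal $s$. Put $\beta=N/(\ell s)$ and $\eta=1/(20P\,2^k)$. In deterministic time $2^kP^{O(1)}(N+e(F))$ one can find outcome (a) or (b) of Lemma 6, or a connected set $T$ that meets every $U_i$ and has
$$|T|\le1+\ell\,(2.42\,k+0.81\,\beta).$$

*Proof.* As before, we may assume (2). Compute the table of $d_1,\dots,d_k$; we may assume that all entries pass. Let $\Omega$ be the set of vertices that are outliers of no entry. Then (5) holds with $j=k$, and so does (6). We claim that
$$\mathsf Ec_{[k]}\le k\ell\big(1.59+\ln(1+4.1\beta/k)\big).\tag{9}$$

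Suppose $k\ge17$. Let $W_i$ consist of the $\lceil8N/k\rceil$ vertices of $\Omega$ with smallest $d_i$. For the $p$-th of them, at most $p-1+N/(10k)<N/2$ vertices of $F$ are strictly closer to $U_i$. The average of these bounds over $W_i$ is at most $4.1N/k$. By (2) and concavity, the average of $d_i$ on $W_i$ is at most $\ell\ln(1+4.1\beta/k)$. Apply Lemma 5 with $\mu_i$ proportional to $\mathbf 1_{W_i}$. Since $\|\mu_i\|^2\le k/8$ and $4.47/\sqrt8<1.59$, we get (9).

Suppose $k\le16$. By (2),
$$\operatorname{med}d_i\le\ell\ln(1+\beta/2)\le\ell\big(\ln2+\ln(1+4.1\beta/k)\big).$$
Lemma 4 and (5) give $\mathsf Ed_i\le\operatorname{med}d_i+0.51\,\ell$. Since $c_{[k]}\le\sum_id_i$, we again get (9).

As in Step 5, we obtain $T$ with $|T|\le1+\mathsf Ec_{[k]}$. Finally, the tangent at $z=1$ shows that $\ln(1+4.1z)\le0.83+0.81z$ for all $z\ge0$. ∎

## 4. A set that measures progress

For $K\subseteq V(G)$, let $N_G(K)$ be the set of vertices outside $K$ with a neighbor in $K$. The next lemma is a variant of Frederickson's divisions [Fr].

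**Lemma 8.** Let $G$ be an $n$-vertex $K_h$-minor-free graph. Let $1\le b\le\sqrt n$ and $P\ge\max\{2,h,n/b^2\}$. In deterministic time $P^{O(1)}n$ one can find a set $S$ with $|S|\le P^{O(1)}b$ such that every component $K$ of $G-S$ has $|K|\le n/9$ and $|N_G(K)|\le b$.

*Proof.* If $b<2\kappa^2$, take $S=V(G)$; then $n\le Pb^2\le2\kappa^2Pb$. Otherwise put $r=b^2/(4\kappa^4)\le n/9$ and start with $S=\varnothing$.

To *split* a component of $G-S$ is to add to $S$ the separator of that component given by the Fact. This changes neither the other components nor their neighborhoods.

First, in successive passes, split all components with more than $r$ vertices. There are $O(\log(n/r))$ passes. Each splits at most $n/r\le4\kappa^4P$ components, and each split adds at most $\kappa\sqrt n\le\kappa\sqrt P\,b$ vertices. So this phase takes time $P^{O(1)}n$ and ends with $|S|\le P^{O(1)}b$.

Now call a component $K$ *bad* if $|N_G(K)|>b$. In passes $i=0,1,\dots$, split all bad components. In pass $i$ each bad component has at most $r(2/3)^i$ vertices, so none remains after $O(\log n)$ passes.

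Suppose pass $i$ starts with $q$ bad components. Contract each of them to a vertex and delete the other components. The Fact gives $qb\le\kappa(q+|S|)$, so $q\le2\kappa|S|/b$. The number of vertices added in this pass is therefore at most
$$q\kappa\sqrt{r(2/3)^i}\le(2/3)^{i/2}|S| .$$
The product $\prod_i(1+(2/3)^{i/2})$ converges, so $|S|$ grows by only a constant factor in total.

It follows that the bad components in pass $i$ have at most $P^{O(1)}r(2/3)^i$ vertices altogether. The pass inspects only these components and their incident edges. By the Fact it takes time $P^{O(1)}(r(2/3)^i+|S|)$. The sum over all passes is $P^{O(1)}(n+\sqrt n\log n)=P^{O(1)}n$. ∎

## 5. The separator algorithm

A *model* of a graph $H$ consists of disjoint nonempty connected vertex sets $C_x$, for $x\in V(H)$, such that an edge joins $C_x$ and $C_y$ whenever $xy\in E(H)$.

**Proposition 9.** Let $G$ be an $n$-vertex $H$-minor-free graph, let $h=|V(H)|$, and let $3\le\ell\le\sqrt n/2$. Suppose that numbers $s_x\in[1,n/4]$, for $x\in V(H)$, satisfy
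$$\ell\sum_{y\in I}\Big(3.8+\ln\Big(1+\frac{6n}{|I|\,\ell s_y}\Big)\Big)\le s_x\tag{10}$$
for every $x$ and every nonempty set $I$ of neighbors of $x$. Put $P=\max\{h,\lceil36n/\ell^2\rceil\}$. Then in deterministic time $P^{O(1)}n$ one can find a balanced separator of $G$ of size at most
$$\frac{2n}{3\ell}+\sum_{x\in V(H)}(s_x+\ell).$$

*Proof.* Put $b=\lceil\ell/6\rceil$. Then $2b\le\ell$, $b\le n/9$ and $n/b^2\le P$. Since $G$ is $K_h$-minor-free, we can compute $S$ by Lemma 8.

We maintain sets $B,X\subseteq V(G)$, a set $A\subseteq V(H)$ of *active* vertices, and sets $C_x$ for $x\in A$, with these invariants:

1. $(C_x)_{x\in A}$ is a model of $H[A]$ in $G-B$.
2. $N_G(B)\subseteq X\cup\bigcup_{x\in A}C_x$, and $|C_x\cap N_G(B)|\le s_x+\ell$ for all $x\in A$.
3. $|X|\le(n-|B|)/\ell$ and $|B|\ge n/3$.

Initially $B=V(G)$ and $X=A=\varnothing$. The set $B$ only shrinks.

**Cleaning.** If no component of $G[B]$ has more than $2n/3$ vertices, output $N_G(B)$ and stop. Each component of $G-N_G(B)$ is a component of $G[B]$ or lies in $V(G)\setminus B$. So the invariants show that the output is balanced and has the claimed size.

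Otherwise replace $B$ by the large component, and deactivate every $x$ for which $C_x$ has no neighbor in it. This preserves the invariants.

**A round.** Clean, and put $F=G[B]$ and $N=|B|>2n/3$. Since $G$ is $H$-minor-free, there is an inactive vertex $x$. Let $I$ be the set of its active neighbors.

If $I=\varnothing$, go to case (c) with $T$ a single vertex of $B$. Otherwise apply Lemma 6 to the nonempty sets $U_y=N_G(C_y)\cap B$ and the numbers $s_y$, for $y\in I$. Act on the outcome as follows.

*Case (a).* Add $\partial Z$ to $X$ and remove $Z$ from $B$.

*Case (b), for the index $y$.* Let $L=\{d_y=r\}$, and choose $L'\subseteq L$ of size $\min\{|L|,\lfloor|Z|/\ell\rfloor\}$. Add $L'$ to $X$, add $Z\setminus L'$ to $C_y$, and remove $Z$ from $B$. The set $C_y$ stays connected, because $L'$ lies in the last layer of $Z$. Since $U_y\subseteq Z$, we now have $C_y\cap N_G(B)\subseteq L\setminus L'$. This set has at most $s_y+1$ vertices.

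*Case (c).* Activate $x$ with $C_x=T$, and remove $T$ from $B$. By (10), $|C_x\cap N_G(B)|\le s_x$ and $|T|\le n/4+N/20\le N/2$.

In each case $B$ loses at most half its vertices, and $X$ gains at most $1/\ell$ times the number lost. So the invariants hold.

In case (a) the round ends. In cases (b) and (c), let $C_z$ be the set just enlarged or created, and clean again. If $z$ is still active, pad $C_z$ as described next. In case (c), $z$ is always still active, because every component of $F-T$ is adjacent to $T$.

**Padding.** Start with $Q=\varnothing$. While $|Q\cap S|<b$ and $|Q|<n/9$, choose a vertex $v\in B\setminus Q$ adjacent to $C_z\cup Q$. One exists because $G[B]$ is connected and adjacent to $C_z$.

- If $v\in S$, add $v$ to $Q$.
- Otherwise let $K$ be the component of $G[B\setminus S]$ containing $v$, and add $K\cup(N_G(K)\cap B)$ to $Q$.

When the loop ends, move $Q$ from $B$ to $C_z$. The set $C_z$ stays connected.

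Each such $K$ lies in a component $K'$ of $G-S$, and $N_G(K)\cap B\subseteq N_G(K')\subseteq S$. So each step adds at most $b$ vertices of $S$ and at most $n/9$ other vertices. Hence $|Q\cap S|\le2b-1$ and $|Q|\le2n/9+b\le n/3$.

No vertex of $Q\setminus S$ has a neighbor in the new $B$. Therefore
$$|C_z\cap N_G(B)|\le(s_z+1)+(2b-1)\le s_z+\ell,$$
and the invariants are preserved.

**Running time.** Cleaning and padding are graph searches, so a round takes time $P^{O(1)}n$. Apart from the last round, there are three kinds of rounds.

- A round in case (a) removes at least $2\eta n/3$ vertices from $B$. There are $O(1/\eta)=P^{O(1)}$ of these.
- A round with padding removes from $B$ at least $b$ vertices of $S$, or at least $n/9$ vertices. There are at most $|S|/b+9=P^{O(1)}$ of these.
- Any other round is in case (b) and deactivates a vertex. Every earlier activation took place in a round with padding, so there are at most $|S|/b+9$ of these as well.

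The total time is $P^{O(1)}n$. ∎

Taking $S=V(G)$ affects only the running time. So the size bound does not depend on the Fact.

## 6. Proofs of the main results

### Proof of Theorem 1

Let $\theta=5.76$ for part (a), and $\theta=3.24$ for part (b). Take $H=K_h$ and
$$\ell=\frac{\sqrt n}{h\sqrt\theta},\qquad s_x=s=(\theta h-1)\ell .$$
The size bound in Proposition 9 becomes
$$\frac{2n}{3\ell}+\theta h^2\ell=\frac53\sqrt\theta\,h\sqrt n ,$$
which is $4h\sqrt n$ in part (a) and $3h\sqrt n$ in part (b).

If $\ell<3$, output any $\lceil n/3\rceil$ vertices. This suffices, because then $\lceil n/3\rceil\le\sqrt\theta\,h\sqrt n+1$.

Now assume $\ell\ge3$. Then $\ell\le\sqrt n/2$, $1\le s\le n/(h\ell)\le n/4$, and $P=O(h^2)$. Also
$$\beta_0:=\frac n{\ell s}=\frac{\theta h^2}{\theta h-1}\le h+1 .$$

(a) For $1\le k\le h-1$, the tangent bound $\ln(1+6z)\le\ln7+\frac67(z-1)$ gives
$$k\big(3.8+\ln(1+6\beta_0/k)\big)\le4.9\,k+0.86\,\beta_0\le5.76\,h-1 .$$
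So (10) holds, and Proposition 9 applies.

(b) Run the algorithm of Proposition 9 with Lemma 7 in place of Lemma 6. Condition (10) was used only to bound $|\partial T|$ and $|T|$ in case (c). Those bounds now follow from
$$|T|\le1+\ell\big(2.42(h-1)+0.81(h+1)\big)=1+(3.23\,h-1.61)\ell\le s .$$
There are $2^hh^{O(1)}$ rounds, each taking time $2^hh^{O(1)}n$. ∎

### Proof of Theorem 2

Write $\Lambda=\Lambda(H)$, and let $a_{xy}\ge2$ be the term of $\Lambda$ for the edge $xy$. Put
$$\ell=\sqrt{\frac n{4\Lambda}},\qquad w_x=1+\sum_{y\sim x}\Big(a_{xy}+\frac\Lambda m\Big),\qquad s_x=24\,\ell w_x .$$
Then $\sum_xw_x\le4\Lambda$.

If $\ell<96$, then $n=2\ell\sqrt{\Lambda n}=O(\sqrt{\Lambda n})$, and we output $V(G)$. Otherwise $3\le\ell\le\sqrt n/2$ and $1\le s_x\le96\Lambda\ell\le n/4$.

Let $I$ be a set of $k\ge1$ neighbors of $x$. For $y\in I$ we have $6n/(k\ell s_y)=\Lambda/(kw_y)\le m/(k\deg y)$. Therefore
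$$\ln\Big(1+\frac{6n}{k\ell s_y}\Big)\le a_{xy}+\ln\frac{\deg x}k .$$
Since $k\ln(\deg x/k)\le\deg x$, the left side of (10) is at most
$$\ell\Big(4.8\deg x+\sum_{y\sim x}a_{xy}\Big)\le s_x .$$
Proposition 9 gives a separator of size $O(n/\ell+\Lambda\ell)=O(\sqrt{\Lambda n})$. The time is $h^{O(1)}n$, since $P=O(\Lambda)=h^{O(1)}$.

For the last assertion, put $D=2m/h$. For each edge $xy$,
$$2+\frac m{\deg x\deg y}\le\Big(2+\frac{h^2}{4m}\Big)\max\Big\{1,\frac D{\deg x}\Big\}\max\Big\{1,\frac D{\deg y}\Big\}.$$
Take logarithms and sum over the edges. Each non-isolated vertex $x$ contributes $\deg x\cdot\ln\max\{1,D/\deg x\}\le D$ through the last two factors, and $hD=2m$. Since $h^2/m>2$, we get $\Lambda=O(h+m\log(h^2/m))$. ∎

### Proof of Corollary 3

The upper bounds follow from Theorem 2, since $\Lambda(K_{s,t})=s+t+2st$.

For every large even $n$ there is a cubic graph $G_n$ on $n$ vertices whose edge expansion is at least an absolute positive constant [Bo]. All its balanced separators have size $\Omega(n)$. So $\sigma(H)=\Omega(\sqrt n)$ whenever $H$ is not a minor of $G_n$.

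A minor of $G_n$ has at most $3n/2$ edges. Hence $\sigma(H)=\Omega(\sqrt m)$ for every $H$ with $m\ge1$ edges; for bounded $m$, use the one-vertex graph in place of $G_n$. This settles $K_{s,t}$, and also the random case when $m\ge h^2/100$.

Now let $2h\le m<h^2/100$, and put $L=m\ln(h^2/(4m))$. Then $L=\Theta(m\log(h^2/m))$. There are at least $\big(\binom h2/m\big)^m\ge e^L$ labelled graphs with $h$ vertices and $m$ edges. In this range $L$ increases with $m$, so for large $h$,
$$L\ge2h\ln(h/8)\ge\tfrac32\,h\ln h .$$

Choose an even $n$ with $L/40\le n\le L/20$. A minor of $G_n$ is specified by the deleted vertices and by deleting, contracting or keeping each edge. So $G_n$ has at most $2^n3^{3n/2}\le e^{3n}$ minors up to isomorphism. The probability that $H$ is one of them is at most $h!\,e^{3n-L}\le e^{-L/6}$, which tends to $0$. Otherwise $\sigma(H)=\Omega(\sqrt L)$. ∎
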